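\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.5cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fe}{\mathcal F}
\newcommand{\ue}{\mathbf u}
\newcommand{\we}{\mathbf w}
\newcommand{\fe}{\mathbf f}
\newcommand{\av}{\mathbf a}
\newcommand{\ee}{\mathbf e}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
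\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Leray problem in a system of unbounded channels:\\ large fluxes, backflow and non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a planar junction of channels with sources, sinks and sliding walls, the steady Navier--Stokes equations are known to have a bounded solution for all data. This solution is known to approach the Couette--Poiseuille flows at infinity when their gradients are small. We show that convergence fails in general: for suitable boundary data on a straight strip, with no external force, \emph{no} solution has the prescribed limits. We also prove two positive results for large data. First, the smallness threshold can be replaced by one that grows like a power of the flux. Second, for fixed walls and arbitrary flux, and more generally for concave profiles without reversal, a bounded solution converges if and only if no backflow persists at infinity. The negative result comes from a Fredholm index, which jumps across the Tollmien--Schlichting neutral curve. The positive ones come from a nonlinear multiplier built on the stream function. For fixed walls, with no condition on the backflow, Leray's problem remains open.
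\end{abstract}

\tableofcontents

\section{Introduction}

Let a fluid of unit viscosity fill the strip $\Pi\doteq\R\times(0,1)$, whose walls slide along themselves with speeds $b_0$ and $b_1$. For each flux $\Fe\in\R$ the steady Navier--Stokes equations have exactly one parallel solution, the \emph{Couette--Poiseuille flow} $U(y)\ee_1$, where
\begin{equation}\label{U}
U(y)\doteq b_0(1-y)+b_1y+3(2\Fe-b_0-b_1)\,y(1-y)\,.
\end{equation}
For $b_0=b_1=0$ this is the Poiseuille flow. Suppose now that several such channels meet in a bounded region. \emph{Leray's problem} asks for a steady flow that approaches the parallel flow far out in each channel.

For fixed walls and small fluxes the problem was solved by Amick \cite{Am}. Ladyzhenskaya \& Solonnikov \cite{LS} constructed, for arbitrary fluxes, solutions with uniformly bounded local Dirichlet integrals, but could identify their limits only for small fluxes. Gazzola, Korobkov, Ren \& Sperone \cite{GKRS} extended this existence theorem to junctions with obstacles, sources, sinks and sliding walls, with no restriction on the size of the data. They proved convergence at infinity when the gradients of the Couette--Poiseuille flows are below a small constant.

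For large fluxes the results in channels are mostly local. After work of Rabier \cite{Ra} and of Sha, Wang \& Xie \cite{SWX1}, it was shown by Galdi et al.\ \cite{GGKRS} that concave Couette--Poiseuille flows without reversal are locally unique for every flux. Their proof develops an idea of McLeod \cite[Chapter 10]{HM}. They also deduced from \cite{GGN} that the linearized operator can lose injectivity when the profile changes sign. The traveling waves of Li, Wang \& Zhang \cite{LWZ} are, in a moving frame, non-parallel steady flows between sliding walls. Neither fact decides whether Leray's problem has a solution. In a circular pipe, Sha, Wang \& Xie \cite{SWX2} recently proved a global result: a bounded axisymmetric flow with non-negative axial velocity is the Hagen--Poiseuille flow.

The natural strengthening of the existence theorem of \cite{GKRS} would be that, for all data, some solution has the prescribed limits. We prove that \emph{this statement is false} (Theorem \ref{th3}), even if the wall speeds are arbitrarily small compared with the mean velocity. We also prove it, for every bounded solution, in a range where the gradients of the limit flows may be arbitrarily large (Theorem \ref{th1}). Finally, for fixed walls and any flux, we show that persistent backflow of a definite strength is the only way in which convergence can fail (Theorem \ref{th2}). We are not able to exclude this backflow, so the classical problem with fixed walls is not settled here. The ideas of the proofs, and their sources, are described in Section \ref{glance}.

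\section{Main results}

We work in the setting of \cite{GKRS}.

\begin{definition}
A connected open set $\Omega\subset\R^2$ with boundary of class $\mathcal C^2$ is \textbf{admissible} if it is the disjoint union of a bounded set $\Omega_0$, which may surround finitely many obstacles, and of $J\ge1$ outlets
$\Omega_j=\{x_j>0,\ 0<y_j<h_j\}$, each written in its own Cartesian coordinates. The data $\fe\in L^2(\Omega)$, $\av\in W^{3/2,2}_{\rm loc}(\partial\Omega)$ and $\Fe_1,\dots,\Fe_J\in\R$ are \textbf{admissible} if $\av$ equals constant vectors $b_j^0\ee_1^j$ and $b_j^1\ee_1^j$ on the walls $y_j=0$ and $y_j=h_j$ of each $\Omega_j$, and
$\int_{\partial\Omega}\av\cdot\mathbf n+\sum_j\Fe_j=0$.
\end{definition}

Here $\ee_1^j$ is the direction of the $x_j$-axis. We study the problem
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&-\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\fe\,,\quad\nabla\cdot\ue=0\quad\text{in }\Omega\,,\qquad \ue=\av\quad\text{on }\partial\Omega\,,\\
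&\int_0^{h_j}\ue\cdot\ee_1^j\,dy_j=\Fe_j\qquad\forall j\in\{1,\dots,J\}\,.
\end{aligned}\right.
\end{equation}
Let $U_j(y_j)$ be the polynomial of degree at most two with $U_j(0)=b_j^0$, $U_j(h_j)=b_j^1$ and $\int_0^{h_j}U_j=\Fe_j$. The Couette--Poiseuille flow in $\Omega_j$ is $\CP_j\doteq U_j\ee_1^j$, with pressure $q_j\doteq U_j''x_j$.

A strong solution $(\ue,p)\in W^{2,2}_{\rm loc}(\overline\Omega)\times W^{1,2}_{\rm loc}(\overline\Omega)$ is called \emph{bounded} if
\begin{equation}\label{bdd}
\sup_{z_0\in\R^2}\Big(\|\ue\|_{W^{2,2}(\Omega\cap B(z_0))}+\|\nabla p\|_{L^2(\Omega\cap B(z_0))}\Big)<\infty\,,
\end{equation}
where $B(z_0)$ is the unit disc centered at $z_0$. By the local estimates for the Stokes system \cite[Chapter IV]{Ga}, this is equivalent to $\ue\in L^\infty(\Omega)$. By \cite[Theorem 2.2]{GKRS}, \emph{a bounded solution exists for all admissible domains and data}. We say that a solution \emph{converges in $\Omega_j$} if $\ue-\CP_j\to\mathbf 0$ uniformly as $x_j\to\infty$.

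Our first result is the following.

\begin{theorem}[{\bf Existence and asymptotics}]\label{th1}
There is an absolute constant $\delta_*>0$ with the following property. Let the domain and the data be admissible, and suppose that, for some $j$,
\begin{equation}\label{fast}
S_j\doteq|\Fe_j-h_jb_j^0|+|\Fe_j-h_jb_j^1|\le\delta_*\,(1+|\Fe_j|)^{12/17}\,.
\end{equation}
Then every bounded solution to \eqref{NSE} converges in $\Omega_j$. Moreover, there is $\gamma_j>0$, depending only on $U_j$ and $h_j$, such that
\begin{equation}\label{rate}
\|e^{\gamma x_j}(\ue-\CP_j)\|_{W^{2,2}(\Omega_j)}+\|e^{\gamma x_j}\nabla(p-q_j)\|_{L^2(\Omega_j)}<\infty
\end{equation}
for $\gamma=0$, and for every $\gamma\in(0,\gamma_j]$ such that $e^{\gamma x_j}\fe\in L^2(\Omega_j)$. In particular, if \eqref{fast} holds for all $j$, then \eqref{NSE} has a solution that converges in every outlet.
\end{theorem}

The corresponding result \cite[Theorem 2.4]{GKRS} requires all the $S_j$ to be smaller than a constant independent of the fluxes.

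To state the second result, let $I_j$ be the closed interval with endpoints $0$ and $\Fe_j$. We measure the \emph{backflow at infinity} by
$$
\mathcal B_j(\ue)\doteq\limsup_{x_j\to\infty}\ \max_{0\le y\le h_j}\ \dist\Big(\int_0^{y}\ue(x_j,t)\cdot\ee_1^j\,dt\,,\ I_j\Big)\,.
$$
This number vanishes if $\ue\cdot\ee_1^j$ has one sign far out in $\Omega_j$. Its vanishing is a weaker condition, which allows for interior eddies.

\begin{theorem}[{\bf Arbitrary fluxes}]\label{th2}
Let the domain and the data be admissible, and suppose that, for some $j$,
\begin{equation}\label{concave}
\Fe_j\neq0\,,\qquad b_j^0\Fe_j\ge0\,,\qquad b_j^1\Fe_j\ge0\,,\qquad 2|\Fe_j|\ge h_j\big(|b_j^0|+|b_j^1|\big)\,.
\end{equation}
There is $\e_j>0$, depending only on $U_j$ and $h_j$, such that every bounded solution to \eqref{NSE} satisfies exactly one of the following:
\begin{itemize}
\item[(i)] it converges in $\Omega_j$, and \eqref{rate} holds as in Theorem \ref{th1};
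\item[(ii)] $\mathcal B_j(\ue)\ge\e_j$.
\end{itemize}
\end{theorem}

Condition \eqref{concave} says that one of $\pm U_j$ is concave and positive in $(0,h_j)$. For fixed walls it holds for every $\Fe_j\ne0$.

The third result shows that some restriction on the data is necessary for Leray's problem to be solvable.

\begin{theorem}[{\bf Non-existence}]\label{th3}
Let $\Omega=\R\times(0,2)$, with outlets $\{x>1\}$ and $\{x<-1\}$, and let $\fe=\mathbf 0$. For every sufficiently large $R$ there are positive numbers $c_\pm$, of order $R^{-2/7}$, and admissible data with $\av$ of class $\mathcal C^9$, whose Couette--Poiseuille flows are
$$
R\Big(y-\frac{y^2}2-c_\pm\Big)\ee_1\qquad\text{for }\pm x>1\,,
$$
such that no strong solution to \eqref{NSE} converges in both outlets.
\end{theorem}

\begin{remark}{\rm
The data of Theorem \ref{th3} are not exceptional. Once $R$ and $c_\pm$ are fixed, the conclusion holds for a residual set of perturbations of $\av$ supported in $|x|\le1$. In these examples the ratio between the wall speed and the mean velocity is $O(R^{-2/7})$, so $S_j/|\Fe_j|\to2$ as $R\to\infty$. Fixed walls correspond to $S_j=2|\Fe_j|$. Hence \eqref{fast} cannot be replaced by $S_j\le(2+\e)|\Fe_j|$ for any $\e>0$. We do not claim that the exponent $12/17$ is optimal.}
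\end{remark}

\section{Proof of Theorem \ref{th1}}

\subsection{The proofs at a glance}\label{glance}

\noindent- Translating a bounded solution along an outlet produces flows in the whole strip. Theorems \ref{th1} and \ref{th2} follow once these are shown to be parallel.

\noindent- Let $\psi$ be the stream function of such a flow and $\Psi$ that of the parallel one. We test the vorticity equation with $\Psi^{-1}(\psi)-y$, for which the convective term is an exact $x$-derivative. The linearization of this multiplier is McLeod's \cite{HM,GGKRS}, and its axisymmetric counterpart is used in \cite{SWX2}.

\noindent- For Theorem \ref{th1} nothing is assumed on the direction of the flow. We control the eddies by a polynomial a priori bound, obtained with a Hopf-type background flow and the growth argument of \cite{LS}, and by a truncated interpolation inequality.

\noindent- For Theorem \ref{th2} the viscous term is given a sign by an identity of the kind used for thin film equations \cite{DGG}. The polynomial $(a-1)^2(2a+1)$ that appears at a fixed wall is also found in \cite{SWX2}. Unlike that paper, we restrict only the range of $\psi$, and the walls may slide.

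\noindent- For Theorem \ref{th3} we show that Leray's problem can have Fredholm index $-2$, so that it is overdetermined. The link between indices and crossing spatial eigenvalues is well known, see e.g.\ \cite{SS}. The crossing occurs on the lower neutral branch of Heisenberg, Tollmien and Lin \cite{Lin}, studied rigorously in \cite{GGN,AH,LWZ}. We need to know that no other mode, of any wave number or parity, crosses at the same time, so we give an independent proof in Appendix \ref{app}.

\subsection{Entire flows}\label{entire}

Fix an outlet. The scaling $\ue\mapsto h_j\ue(h_j\,\cdot)$ reduces its width to $1$, leaves the flux $\Fe\doteq\Fe_j$ unchanged, and turns the wall speeds into $b_m\doteq h_jb_j^m$. Let $U$ be as in \eqref{U}, and put
$$
\Psi(y)\doteq\int_0^yU\,,\qquad S\doteq|\Fe-b_0|+|\Fe-b_1|\,.
$$
Then $|U-\Fe|+|U'|+|U''|\le CS$ on $[0,1]$, with an absolute constant $C$. We write $\ue=\nabla^\perp\psi\doteq(\psi_y,-\psi_x)$ and $\omega\doteq\Delta\psi$.

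An \emph{entire flow} is a function $\psi\in\mathcal C^\infty(\overline\Pi)$, bounded together with all its derivatives, such that
\begin{equation}\label{psi}
\Delta\omega=\ue\cdot\nabla\omega\ \text{ in }\Pi\,,\qquad(\psi,\psi_y)=(0,b_0)\ \text{ at }y=0\,,\qquad(\psi,\psi_y)=(\Fe,b_1)\ \text{ at }y=1\,.
\end{equation}
The reflection $\psi\mapsto-\psi(-x,y)$ changes the signs of $b_0,b_1,\Fe$. So, when studying entire flows, we may assume $\Fe\ge0$.

Let $\ue$ be a bounded solution and $x_n\to\infty$. By \eqref{bdd}, a subsequence of $\ue(\cdot+x_n,\cdot)$ converges locally uniformly in $\overline\Pi$. Since $\fe\in L^2$, the limit solves the unforced equations, and by Stokes regularity it comes from an entire flow. We call these entire flows the \emph{limit flows} of $\ue$. If they all equal $\Psi$, then $\ue$ converges in the outlet.

Let $\psi$ be an entire flow, $Y$ a smooth function, $\sigma\doteq Y(\psi)-y$ and $\chi\in\mathcal C_c^\infty(\R)$ a function of $x$. Since $\ue\cdot\nabla\sigma=\psi_x$, we have
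$$
\int_\Pi\chi\sigma\,\ue\cdot\nabla\omega=-\int_\Pi\chi'\sigma\omega\psi_y-\int_\Pi\chi\omega\psi_x\,,\qquad
\int_\Pi\chi\omega\psi_x=\frac12\int_\Pi\chi'(\psi_y^2-\psi_x^2)\,.
$$
As $\int_\Pi\chi'U^2=0$, this gives the basic identity
\begin{equation}\label{transport}
\int_\Pi\chi\sigma\,\Delta\omega=\int_\Pi\chi'\,\mathcal T\,,\qquad\mathcal T\doteq\frac12\big(\psi_x^2-\psi_y^2+U(y)^2\big)-\sigma\omega\psi_y\,.
\end{equation}
Below, $\chi_T$ denotes a cut-off with values in $[0,1]$, equal to $1$ for $|x|\le T$ and to $0$ for $|x|\ge T+1$, with derivatives bounded independently of $T$.

\subsection{The linearized problem}

For real $k,\beta$ consider
\begin{equation}\label{OS}
(\partial_y^2-k^2)^2\vp=i\beta\big(U(\vp''-k^2\vp)-U''\vp\big)\,,\qquad\vp=\vp'=0\ \text{ on both walls}\,.
\end{equation}
We call $U$ \emph{non-degenerate} if \eqref{OS} with $\beta=k$ has only the zero solution, for every $k\in\R$. The real part of the equation tested with $\overline\vp$ gives, in $L^2$ norms,
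\begin{equation}\label{energy}
\|\vp''\|^2+2k^2\|\vp'\|^2+k^4\|\vp\|^2\le|\beta|\,\|U'\|_\infty\|\vp'\|\,\|\vp\|\,.
\end{equation}

\begin{lemma}\label{nondeg}
If $U$ is concave and positive in $(0,1)$, then \eqref{OS} has only the zero solution for all real $k,\beta$. Moreover, there is an absolute $s_0>0$ such that $U$ is non-degenerate if $S\le s_0\max\{1,|\Fe|\}$.
\end{lemma}

\begin{proof}
The first claim is McLeod's argument, as extended in \cite[Proposition 1]{GGKRS}. The function $\sigma\doteq\vp/U$ is smooth, and $\sigma=U\sigma'=0$ on the walls. The right-hand side of \eqref{OS} equals $i\beta\big((U^2\sigma')'-k^2U^2\sigma\big)$, so its integral against $\overline\sigma$ is purely imaginary. Therefore
\begin{align*}
0&=\re\int_0^1\overline\sigma\,(\partial_y^2-k^2)^2(U\sigma)\\
&=\int_0^1U\big(|\sigma''|^2+2k^2|\sigma'|^2+k^4|\sigma|^2\big)-U''\int_0^1\big(2|\sigma'|^2+k^2|\sigma|^2\big)-\Big[U'|\sigma'|^2\Big]_0^1\,.
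\end{align*}
At a sliding wall $\sigma'=0$, and at a fixed wall $U$ increases inwards. So all the terms are non-negative, and $\sigma=0$.

If $S\le s_0$, the second claim follows from \eqref{energy} and Poincar\'e's inequality. If $S\le s_0|\Fe|$, we may take $\Fe>0$. Then $U\ge\Fe/2$, the boundary terms above vanish, and the last expression is at least $\frac\Fe2\|\sigma''\|^2+(\Fe k^2-CS)\|\sigma'\|^2-CSk^2\|\sigma\|^2$. By Poincar\'e's inequality, $\sigma=0$ if $s_0$ is small.
\end{proof}

\begin{lemma}\label{decay}
Let $U$ be non-degenerate. There are $\e_0,\gamma_0>0$ such that:
\begin{itemize}
\item[(i)] an entire flow with $\|\ue-U\ee_1\|_\infty\le\e_0$ equals $\Psi$;
\item[(ii)] a bounded solution that converges in the outlet satisfies \eqref{rate} for every $\gamma\in[0,\gamma_0]$ such that $e^{\gamma x}\fe$ is square integrable in the outlet.
\end{itemize}
\end{lemma}

\begin{proof}
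The Fourier transform in $x$ turns $L\doteq\Delta^2-U\partial_x\Delta+U''\partial_x$ into the operator in \eqref{OS} with $\beta=k$. This operator is invertible for every real $k$. By the computation leading to \eqref{energy}, it is uniformly coercive for large $|k|$. Hence $L:H_0^2(\Pi)\to H^{-2}(\Pi)$ is an isomorphism.

The functions $\phi\doteq\psi-\Psi$ and $\we\doteq\nabla^\perp\phi$ satisfy $L\phi=\curl(\dv(\we\otimes\we)-\fe)$, where $\curl\fe\doteq\partial_yf_1-\partial_xf_2$. Let $\vartheta(x)>0$ be a weight with $|\vartheta^{(i)}|\le C\gamma_0\vartheta$ for $1\le i\le4$ and $\vartheta\phi\in H^2_0(\Pi)$. Commuting $\vartheta$ with the differential operators, we find
\begin{equation}\label{weight}
\|\vartheta\phi\|_{H^2}\le C\big(\gamma_0+\|\we\|_\infty\big)\|\vartheta\phi\|_{H^2}+C\|\vartheta\fe\|_{L^2}\,.
\end{equation}
For small $\gamma_0$ and $\e_0$, the choice $\vartheta=1/\cosh(\gamma_0x)$ gives (i).

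For (ii), take $T$ such that $|\we|\le\e_0$ for $x\ge T$. Replace $\phi$ by $\zeta\phi$, where $\zeta(x)=0$ for $x\le T$ and $\zeta(x)=1$ for $x\ge T+1$. This adds to the equation a fixed element of $H^{-2}$ supported in $T\le x\le T+1$. With $\vartheta=e^{\gamma x}/(1+e^{2\gamma_0(x-N)})$, the argument for \eqref{weight} bounds $\|\vartheta\zeta\phi\|_{H^2}$ independently of $N$. Letting $N\to\infty$, we get $e^{\gamma x}\we\in W^{1,2}$. Since $\ue$ is bounded, \eqref{rate} follows by summing the local Stokes estimates over unit pieces of the outlet.
\end{proof}

\subsection{An a priori estimate}

\begin{lemma}\label{apriori}
After decreasing $s_0$, the following holds for every entire flow. If $S\le s_0$, then $\psi=\Psi$. If $S>s_0$, then, with an absolute constant $C$,
\begin{equation}\label{m}
m\doteq\sup_\Pi|\psi-\Psi|\le C\big(S^{3/2}|\Fe|^{1/2}+S^{9/4}\big)\,.
\end{equation}
Moreover, each derivative of $\psi$ is bounded in terms of $b_0,b_1,\Fe$ only.
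\end{lemma}

\begin{proof}
If $S\le s_0$, put $V\doteq U$. Otherwise put $d\doteq s_0/(2S)$ and
$$
V(y)\doteq\Fe+(b_0-\Fe)\,\zeta\Big(\frac yd\Big)+(b_1-\Fe)\,\zeta\Big(\frac{1-y}d\Big)\,,
$$
where $\zeta\in\mathcal C_c^\infty([0,1))$ is fixed, with $\zeta(0)=1$ and $\int\zeta=0$. In both cases $\phi\doteq\psi-\int_0^yV$ vanishes on the walls together with its gradient, and
$$
\Delta^2\phi+V'''=V\Delta\phi_x-V''\phi_x+\nabla^\perp\phi\cdot\nabla\Delta\phi\,.
$$
Testing with $\chi\phi$, where $\chi=\chi_n(x-x_0)$, we obtain
\begin{align*}
\int_\Pi\Delta\phi\,\Delta(\chi\phi)={}&\int_\Pi\chi V'(\phi_x\phi_y-\phi_{yy})\\
&+\int_\Pi\chi'\Big(\frac V2(\phi_x^2-\phi_y^2)-V\phi\Delta\phi+\frac{V''}2\phi^2-\phi\phi_y\Delta\phi\Big)\,.
\end{align*}
Let $D_n$ be the integral of $|\nabla^2\phi|^2$ over $\{|x-x_0|<n\}$, and let $e_n\doteq D_{n+1}-D_n$. The sequence $e_n$ is bounded.

Poincar\'e's inequality in $y$, applied in the layers of width $d$ when $S>s_0$, gives
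$$
\int_0^1\big(|V'\phi_x\phi_y|+|V''|\phi^2\big)\,dy\le Cs_0\int_0^1|\nabla^2\phi|^2\,dy\,.
$$
We fix $s_0$ so small that the term $\chi V'\phi_x\phi_y$ is absorbed. On the support of $\chi'$ we have $|\phi|\le Ce_n^{1/2}$. If $S>s_0$, then $\int_0^1V'^2\le CS^3$, and therefore
\begin{equation}\label{SV}
D_n\le C_1\big(S^3(n+1)+(1+|\Fe|+S)e_n+e_n^{3/2}\big)\qquad\forall n\ge1\,.
\end{equation}
If $S\le s_0$, then $\int_0^1V'\phi_{yy}=\int_0^1V'''\phi=0$, so the term $S^3(n+1)$ is absent. In that case $D_n$ is bounded, hence $e_n\to0$, and \eqref{SV} gives $\phi=0$.

Let $S>s_0$ and $\lambda\doteq4C_1S^3$. If $e_n>\lambda$ for all $n\geq1$, then $D_n\ge(n-1)\lambda$, which contradicts \eqref{SV} for large $n$. So let $n\ge1$ be the first index with $e_n\le\lambda$. Then $D_n\ge D_1+(n-1)\lambda$, and \eqref{SV} yields
$$
D_1\le\frac\lambda2+C_1\big((1+|\Fe|+S)\lambda+\lambda^{3/2}\big)\le C\big(S^3|\Fe|+S^{9/2}\big)\,.
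$$
Since $x_0$ is arbitrary and $|V-U|\le CS$, the Sobolev embedding gives \eqref{m}. The bounds on the derivatives follow from Stokes regularity.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th1}}

Assume \eqref{fast}. For small $\delta_*$, the profile $U$ is non-degenerate by Lemma \ref{nondeg}. By Section \ref{entire} and Lemma \ref{decay}, it suffices to show that every entire flow equals $\Psi$. By Lemma \ref{apriori} we may assume $S>s_0$. For small $\delta_*$ this forces $\Fe\ge1$ and $S\le2\delta_*\Fe^{12/17}$.

Extend $U$ to a smooth function $V$ on $\R$, constant on each side of $[-1,2]$, with $|V-\Fe|+|V'|+|V''|\le CS$. Then $V\ge\Fe/2$. Extend $\Psi$ as a primitive of $V$, and put
$$
\eta\doteq\Psi^{-1}(\psi)\,,\qquad\sigma\doteq\eta-y\,,\qquad\phi\doteq\psi-\Psi(y)\,,\qquad\varrho\doteq1+\frac{2m}\Fe\,.
$$
Then $|\sigma|\le\varrho$, and $\sigma$ and $\nabla\sigma$ vanish on the walls. We have
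$$
\Delta\phi=V(\eta)\Delta\sigma+V'(\eta)\big(|\nabla\sigma|^2+2\sigma_y\big)+V'(\eta)-V'(y)\,,
$$
and $V'(\eta)\neq0$ only where $|\sigma|\le2$. Hence
\begin{equation}\label{pointwise}
\Delta\sigma\,\Delta\phi\ge\frac\Fe2(\Delta\sigma)^2-CS|\Delta\sigma|\Big(|\sigma|+|\nabla\sigma|+|\nabla\sigma|^2\mathbf 1_{\{|\sigma|\le2\}}\Big)\,.
\end{equation}

Let $\chi=\chi_T$ and $X\doteq\int_\Pi\chi|\nabla^2\sigma|^2$. Denote by $\mathcal E_T$ any quantity bounded by
$$
C_\psi\sup_{T\le|x|\le T+1}\big(|\sigma|+|\nabla\sigma|+|\nabla^2\sigma|\big)\,,
$$
where $C_\psi$ may depend on the flow but not on $T$. From \eqref{transport} and $\Delta\omega=\Delta^2\phi$ we get $\int\chi\Delta\sigma\,\Delta\phi=\mathcal E_T$. Also,
$$
\int_\Pi\chi(\Delta\sigma)^2=X+\mathcal E_T\,,\qquad\int_\Pi\chi\big(\sigma^2+|\nabla\sigma|^2\big)\le CX\,.
$$
For a smooth function $g$, an integration by parts gives
$$
\int_\Pi\chi g'(\sigma)|\nabla\sigma|^4=-\int_\Pi\chi g(\sigma)\dv\big(|\nabla\sigma|^2\nabla\sigma\big)+\mathcal E_T\le C\|g(\sigma)\|_\infty\int_\Pi\chi|\nabla\sigma|^2|\nabla^2\sigma|+\mathcal E_T\,.
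$$
The choice $g(t)=t$ yields $\int\chi|\nabla\sigma|^4\le C\varrho^2X+\mathcal E_T$. Next choose a bounded non-decreasing $g$ with $g'=1$ on $[-2,2]$. By Young's inequality,
$$
\int_{\{|\sigma|\le2\}}\chi|\nabla\sigma|^4\le\frac C\varrho\int_\Pi\chi|\nabla\sigma|^4+C\varrho X+\mathcal E_T\le C\varrho X+\mathcal E_T\,.
$$
Inserting these bounds in \eqref{pointwise}, and using Young's inequality once more, we arrive at
$$
\Big(\frac\Fe2-CS\varrho^{1/2}\Big)X\le\mathcal E_T\,.
$$
By \eqref{m},
$$
\frac{S^2\varrho}{\Fe^2}\le\frac{S^2}{\Fe^2}+C\,\frac{S^{7/2}\Fe^{1/2}+S^{17/4}}{\Fe^3}\le C\delta_*^2\,.
$$
So $\Fe X\le\mathcal E_T$ if $\delta_*$ is small. Since $\mathcal E_T$ is bounded, $\nabla^2\sigma\in L^2(\Pi)$. Being uniformly continuous, $\nabla^2\sigma$ tends to zero as $|x|\to\infty$, and then so do $\nabla\sigma$ and $\sigma$. Thus $\mathcal E_T\to0$, which gives $\sigma=0$, that is, $\psi=\Psi$. The last assertion of the theorem follows from \cite[Theorem 2.2]{GKRS}.\hfill$\qed$

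\section{Proof of Theorem \ref{th2}}

The theorem rests on the following rigidity statement.

\begin{proposition}[{\bf Rigidity without backflow}]\label{rigid}
Let $U$ be concave and positive in $(0,1)$. If an entire flow satisfies $0\le\psi\le\Fe$ in $\Pi$, then $\psi=\Psi$.
\end{proposition}

\begin{proof}
Put $\eta\doteq\Psi^{-1}(\psi)\in[0,1]$. This function is continuous in $\overline\Pi$ and smooth in the open set $\mathcal O\doteq\{0<\psi<\Fe\}$. Define
$$
Q(\eta)\doteq\frac13(\Delta\eta)^2+\frac23|\nabla^2\eta|^2\,,\qquad\mathcal P(x)\doteq\int_{\{y\,:\,(x,y)\in\mathcal O\}}U(\eta)\,Q(\eta)\,dy\,.
$$
In this proof constants may depend on the flow.

\medskip
{\sc Step 1: if $Q(\eta)=0$ in $\mathcal O$, then $\psi=\Psi$.} On a component $\mathcal O'$ of $\mathcal O$, the function $\eta$ equals an affine function $l$, and $\eta\in\{0,1\}$ on $\partial\mathcal O'$. So $\mathcal O'$ is open and closed in the connected set $\{0<l<1\}\subset\R^2$, and therefore coincides with it. Since $\mathcal O'\subset\Pi$, the function $l$ does not depend on $x$. Thus $\psi_x=0$ in $\mathcal O$. Outside $\mathcal O$ the function $\psi$ is extremal, so $\psi_x=0$ there too. Now \eqref{psi} gives $\psi=\Psi$.

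\medskip
{\sc Step 2: regularization.} For $0<\e\le1$ put
$$
U_\e\doteq\frac{\Fe\,(U+\e)}{\Fe+\e}\,,\qquad\Psi_\e(t)\doteq\int_0^tU_\e\,,\qquad\eta^\e\doteq\Psi_\e^{-1}(\psi)\,,\qquad\sigma^\e\doteq\eta^\e-y\,.
$$
Then $\eta^\e$ is smooth in $\overline\Pi$ and $\sigma^\e=0$ on the walls. We claim that $|\nabla\eta^\e|=|\nabla\psi|/U_\e(\eta^\e)$ is bounded uniformly in $\e$.

By the symmetry $(y,\psi)\mapsto(1-y,\Fe-\psi)$, it suffices to consider points where $\eta^\e\le\frac12$. The claim is clear if $b_0>0$. If $b_0=0$, extend $\psi$ by $0$ for $y<0$ and by $\Fe+b_1(y-1)$ for $y>1$. The extension is non-negative and has a Lipschitz gradient on $\R^2$, so Taylor's formula gives $|\nabla\psi|^2\le C\psi$. Since $\psi\le C(\e+\eta^\e)^2\le CU_\e(\eta^\e)^2$, the claim follows.

\medskip
{\sc Step 3: the main identity.} In this step we write $\eta,\sigma$ for $\eta^\e,\sigma^\e$, and $U_\e$ is evaluated at $\eta$. Consider the field
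$$
\mathbf Z\doteq\frac23U_\e\big(\Delta\eta\,\nabla\eta-\nabla^2\eta\,\nabla\eta\big)+\frac13U_\e'|\nabla\eta|^2\nabla\eta\,.
$$
Direct differentiation gives
$$
\dv\mathbf Z=\frac23U_\e\big((\Delta\eta)^2-|\nabla^2\eta|^2\big)+U_\e'|\nabla\eta|^2\Delta\eta+\frac13U_\e''|\nabla\eta|^4\,.
$$
Since $\omega=U_\e\Delta\eta+U_\e'|\nabla\eta|^2$, we deduce
\begin{equation}\label{film}
\omega\Delta\eta=U_\e Q(\eta)-\frac13U_\e''|\nabla\eta|^4+\dv\mathbf Z\,.
\end{equation}
On the walls $Z_2=\frac13U_\e'\eta_y^3$. From $U_\e\nabla^2\eta=\nabla^2\psi-U_\e'\nabla\eta\otimes\nabla\eta$ we also get
$$
Z_1=\frac23\big(\psi_{yy}\eta_x-\psi_{xy}\eta_y\big)+\frac13U_\e'|\nabla\eta|^2\eta_x\,.
$$
Apply Green's formula to the left-hand side of \eqref{transport} and use \eqref{film}. The result is
\begin{equation}\label{main}
\int_\R\chi\,\mathcal P_\e\,dx=\int_\Pi\chi'\big(\mathcal T+Z_1-2\omega\eta_x\big)-\int_\Pi\chi''\sigma\omega\,,
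\end{equation}
where
$$
\mathcal P_\e(x)\doteq\int_0^1\Big(U_\e Q(\eta)-\frac13U_\e''|\nabla\eta|^4\Big)dy+\Big[\frac13U_\e'\eta_y^3-(\eta_y-1)\omega\Big]_{y=0}^{y=1}\,.
$$
By Step 2, $\mathcal P_\e\ge-C$ uniformly in $x$ and $\e$.

\medskip
{\sc Step 4: $\liminf_{\e\to0}\mathcal P_\e(x)\ge\mathcal P(x)$ for every $x$.} Since $\int_0^1\eta_y^\e\,dy=1$, we have $\int_0^1|\nabla\eta^\e|^4\,dy\ge1$. So the quartic term contributes in the limit at least $-\frac13U''=\frac13U'(0)-\frac13U'(1)$. For fixed $M$, Fatou's lemma shows that the integral of $U_\e Q(\eta^\e)$ over $(M\e,1-M\e)$ contributes at least $\mathcal P(x)$.

It remains to prove that the boundary term at $y=0$, together with the integral of $U_\e Q(\eta^\e)$ over $(0,M\e)$, contributes at least $-\frac13U'(0)$ when $\e\to0$ and then $M\to\infty$. The wall $y=1$ is symmetric.

If $b_0>0$, then $\eta_y^\e(x,0)\to1$, and the boundary term alone tends to $-\frac13U'(0)$.

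Let $b_0=0$. Put $\tau\doteq U'(0)>0$ and $\omega_0\doteq\psi_{yy}(x,0)$, which is non-negative because $\psi\ge0$. Now $\eta^\e_y(x,0)=0$, so the boundary term equals $-\omega_0$. Divide the relation $\Psi_\e(\eta^\e)=\psi$ by $\e^2$ and set $y=\e s$. We see that $\e^{-1}\eta^\e(x,\e s)$ converges in $\mathcal C^2([0,M])$ to the function $G\ge0$ defined by
$$
G+\frac\tau2G^2=\frac{\omega_0}2s^2\,.
$$
Thus $1+\tau G=(1+\tau\omega_0s^2)^{1/2}$ and $G''=\omega_0(1+\tau G)^{-3}$. For $y\le M\e$ we have $\psi_x,\psi_{xx}=O(\e^2)$, hence $\eta^\e_{xx}=O(\e)$. Moreover, $Q(\eta)\ge\eta_{yy}^2-\frac23|\eta_{xx}\eta_{yy}|$. Therefore
$$
\liminf_{\e\to0}\int_0^{M\e}U_\e Q(\eta^\e)\,dy\ge\int_0^M(1+\tau G)\,G''^2\,ds\ \xrightarrow[M\to\infty]{}\ \frac23\,\omega_0^{3/2}\tau^{-1/2}\,.
$$
Writing $\omega_0=\tau a^2$ with $a\ge0$, we get the required inequality:
$$
\frac23\,\omega_0^{3/2}\tau^{-1/2}-\omega_0+\frac\tau3=\frac\tau3(a-1)^2(2a+1)\ge0\,.
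$$

{\sc Step 5: conclusion.} Take $\chi=\chi_T$ in \eqref{main} and let $\e\to0$. On the left we use Step 4 and Fatou's lemma. On the right we use Step 2 and dominated convergence, noting that $\eta^\e_x=0$ outside $\mathcal O$. This gives
\begin{equation}\label{final}
\int_{-T}^T\mathcal P\,dx\le C\int_{\Pi\cap\{T<|x|<T+1\}}\Big(|\eta-y|+|\eta_x|\mathbf 1_{\mathcal O}+|\nabla(\psi-\Psi)|+|\psi_{xy}|\Big)\,.
\end{equation}
The integrand on the right is bounded, so $\mathcal P\in L^1(\R)$.

Any $\mathcal C^\infty_{\rm loc}$ limit of translates of $\psi$ towards $\pm\infty$ is an entire flow with values in $[0,\Fe]$. By Fatou's lemma it satisfies the hypothesis of Step 1, so it equals $\Psi$. Since $0<\Psi<\Fe$ in $\Pi$, dominated convergence shows that the right-hand side of \eqref{final} tends to $0$ as $T\to\infty$. Hence $\mathcal P=0$ almost everywhere, and Step 1 finishes the proof.
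\end{proof}

{\sc Proof of Theorem \ref{th2}.} Up to a reflection, \eqref{concave} means that $U$ is concave and positive in $(0,1)$. So $U$ is non-degenerate by Lemma \ref{nondeg}. We claim that there is $\e_j>0$ such that every entire flow with $-\e_j\le\psi\le\Fe+\e_j$ equals $\Psi$.

If not, there are entire flows $\psi_n\ne\Psi$ with $-\frac1n\le\psi_n\le\Fe+\frac1n$. By Lemma \ref{decay}(i), after a translation, $|\ue_n-U\ee_1|>\e_0$ at some point of the section $x=0$. By Lemma \ref{apriori}, a subsequence converges in $\mathcal C^\infty_{\rm loc}(\overline\Pi)$ to an entire flow. This flow differs from $\Psi$ and takes values in $[0,\Fe]$, contradicting Proposition \ref{rigid}.

If $\mathcal B_j(\ue)<\e_j$, the claim applies to all the limit flows of $\ue$. So $\ue$ converges in $\Omega_j$, and \eqref{rate} follows from Lemma \ref{decay}(ii). Conversely, convergence implies $\mathcal B_j(\ue)=0$.\hfill$\qed$

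\section{Proof of Theorem \ref{th3}}

\subsection{A spectral crossing}

In this section $\Omega=\R\times(0,2)$ and $P(y)\doteq y-y^2/2$. For the profile $R(P-c)$, problem \eqref{OS} with $\beta=k$ reads
\begin{equation}\label{OSc}
\theta''-k^2\theta=ikR\big((P-c)\theta+\vp\big)\,,\qquad\theta\doteq\vp''-k^2\vp\,,
\end{equation}
with $\vp=\vp'=0$ at $y=0$ and $y=2$. It splits into an even and an odd part with respect to $y=1$. Let $\vp_1,\vp_2$ solve the differential equation with $\vp(0)=\vp'(0)=0$ and $(\theta,\theta')(0)=(1,0)$ and $(0,1)$, respectively. Put
$$
D_e\doteq(\vp_1'\theta_2'-\vp_2'\theta_1')(1)\,,\qquad D_o\doteq(\vp_1\theta_2-\vp_2\theta_1)(1)\,,\qquad D(k,c)\doteq D_eD_o\,.
$$
The function $D$ is entire in $k$. Its zeros are the eigenvalues $k$ of the pencil \eqref{OSc}, and their orders are the algebraic multiplicities. For real $c$ the zeros are symmetric under $k\mapsto-\overline k$.

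\begin{proposition}\label{cross}
There are $0<K_1<K_2$ and $0<\Lambda_1<\Lambda_2$ such that, for all large $R$, with $k_i\doteq K_iR^{-1/7}$ and $c_i\doteq\Lambda_iR^{-2/7}$:
\begin{itemize}
\item[(i)] all the zeros of $D$ in $[0,\infty)\times[c_1,c_2]$ lie in the open rectangle $(k_1,k_2)\times(c_1,c_2)$;
\item[(ii)] the winding number of $D$ along the boundary of this rectangle is $\pm1$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{app}. We fix such an $R$. By (i), the profiles $R(P-c_1)$ and $R(P-c_2)$ are non-degenerate.

\subsection{The index}

Let $\zeta(x)$ be smooth, with $\zeta=0$ for $x\le-1$ and $\zeta=1$ for $x\ge1$. Given $c_\pm$, put $c(x)\doteq(1-\zeta)c_-+\zeta c_+$ and
$$
L_{c_-,c_+}\doteq\Delta^2-R\big(P(y)-c(x)\big)\partial_x\Delta-R\,\partial_x\ :\ X\doteq H^4(\Omega)\cap H_0^2(\Omega)\longrightarrow L^2(\Omega)\,.
$$
Let $c_-\in\{c_1,c_2\}$. We use the following standard facts on elliptic problems in cylinders, see \cite[Chapter 5]{KMR} and \cite[Chapters 3--5]{NP}. Equip both spaces with the weight $e^{\gamma x\zeta(x)}$. If $D(\cdot,c_+)$ has no zeros on the line $\im k=\gamma$, the operator is Fredholm, and we call its index $\iota(c_+,\gamma)$. For two such lines with $\gamma<\gamma'$, the difference $\iota(c_+,\gamma)-\iota(c_+,\gamma')$ is the number of zeros between the lines, counted with multiplicity.

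\begin{lemma}\label{index}
One of the operators $L_{c_1,c_2}$ and $L_{c_2,c_1}$ has index $-2$.
\end{lemma}

\begin{proof}
For $|\im k|\le1$ and large $|\re k|$ the pencil is coercive, uniformly in $c\in[c_1,c_2]$. By Proposition \ref{cross}(i) and compactness, there is $\gamma_1>0$ such that, for all these $c$, every zero with $|\im k|\le\gamma_1$ satisfies $k_1<|\re k|<k_2$.

Let $|\gamma|\le\gamma_1$, and suppose that $D(\cdot,c)$ has no zeros on $\im k=\gamma$. Let $N(c,\gamma)$ be the winding number of $D$ along the closed polygon
$$
(k_1,c_1)\to(k_1,c)\to(k_1+i\gamma,c)\to(k_2+i\gamma,c)\to(k_2,c)\to(k_2,c_1)\to(k_1,c_1)\,.
$$
By the argument principle, $N(c,\gamma)-N(c,\gamma')$ counts the zeros with $\gamma<\im k<\gamma'$ and $\re k>0$. By symmetry, these are half of the zeros between the two lines. Hence $\iota(c,\gamma)-2N(c,\gamma)$ does not depend on $\gamma$. For fixed $\gamma$ both terms are locally constant in $c$, and every $c$ admits some $\gamma$. So this difference is constant on $[c_1,c_2]$.

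Now $N(c_1,0)=0$, while $d\doteq N(c_2,0)=\pm1$ by Proposition \ref{cross}(ii). Therefore
$$
\ind L_{c_-,c_2}-\ind L_{c_-,c_1}=2d\qquad\forall c_-\in\{c_1,c_2\}\,.
$$
The operators $L_{c_1,c_1}$ and $L_{c_2,c_2}$ are invertible, by the proof of Lemma \ref{decay} and elliptic regularity. Thus $\ind L_{c_1,c_2}=2d$ and $\ind L_{c_2,c_1}=-2d$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th3}}

Choose $\{c_-,c_+\}=\{c_1,c_2\}$ so that $\ind L_{c_-,c_+}=-2$. Put
$$
\Psi_0(x,y)\doteq R\int_0^y\big(P(t)-c(x)\big)\,dt\,,\qquad\mathcal R\doteq\big\{\rho\in\mathcal C^{10}(\overline\Omega)\ \big|\ \rho=0\text{ for }|x|\ge1\big\}\,.
$$
For $\rho\in\mathcal R$ let $\av_\rho$ be the trace of $\nabla^\perp(\Psi_0+\rho)$ on $\partial\Omega$, and take the fluxes of this field. These data are admissible, and their Couette--Poiseuille flows are the ones in the theorem.

Suppose that a solution with these data converges in both outlets. Then it is bounded. By Lemma \ref{decay}(ii), applied after scaling in each outlet, and by Stokes regularity, its stream function has the form $\psi=\Psi_0+\rho+\phi$ with $\phi\in X$. So $(\phi,\rho)$ is a zero of the smooth map
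$$
\mathcal N:X\times\mathcal R\to L^2(\Omega)\,,\qquad\mathcal N(\phi,\rho)\doteq\Delta^2\psi-\nabla^\perp\psi\cdot\nabla\Delta\psi\,.
$$
Its differential is $(\tilde\phi,\tilde\rho)\mapsto\mathcal L(\tilde\phi+\tilde\rho)$, where
$$
\mathcal Lv\doteq\Delta^2v-\nabla^\perp\psi\cdot\nabla\Delta v-\nabla^\perp v\cdot\nabla\Delta\psi\,.
$$
On $X$ the difference $\mathcal L-L_{c_-,c_+}$ is compact, because it has order three and its coefficients are compactly supported or are derivatives of $\phi\in H^4$. So $\partial_\phi\mathcal N$ is Fredholm of index $-2$.

We claim that the full differential is onto at every zero of $\mathcal N$. Its range is closed, since it contains that of $\partial_\phi\mathcal N$. Let $v\in L^2(\Omega)$ be orthogonal to this range. By elliptic regularity $\psi\in\mathcal C^9(\overline\Omega)$. Extend $\psi$ as a $\mathcal C^9$ function, and $v$ by zero, to the connected open set $\Omega'\doteq\Omega\cup\big((-1,1)\times(-1,0]\big)$. The restriction to $\Omega$ of any test function in $\Omega'$ belongs to $X+\mathcal R$. Hence $\mathcal L^*v=0$ in $\Omega'$. It follows that $v\in\mathcal C^4(\Omega')$ and, locally,
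$$
|\Delta^2v|\le C\sum_{|\alpha|\le3}|\partial^\alpha v|\,.
$$
A solution of this inequality that vanishes on an open subset of a connected open set vanishes identically \cite{Pr}. So $v=0$, and the claim is proved.

Consequently $\mathcal N^{-1}(0)$ is a smooth separable Banach manifold, and its projection to $\mathcal R$ is a smooth Fredholm map of index $-2$. By Smale's theorem \cite{Sm}, the regular values of such a map form a residual set. Since the index is negative, the differential is never onto, so the regular values are exactly the points outside the image. For every $\rho$ in this residual set, no solution with boundary velocity $\av_\rho$ converges in both outlets.\hfill$\qed$

\appendix
\section{Appendix (the Orr--Sommerfeld determinant)}\label{app}

We prove Proposition \ref{cross}. For $k>0$ we write
$$
k=KR^{-1/7}\,,\qquad c=\Lambda R^{-2/7}\,,\qquad\delta\doteq(kR)^{-1/3}\,,\qquad z\doteq\frac c\delta=\Lambda K^{1/3}\,,
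$$
so that $k^2/\delta=K^{7/3}$. We also put $I\doteq\int_0^1P^2=\frac2{15}$.

\subsection*{The limiting dispersion relation}

Let $\mathcal J(\xi)\doteq\int_\xi^\infty\Ai$. In the closed sector $|\arg\xi|\le5\pi/6$ the functions $\Ai$, $\Ai'$ and $\mathcal J$ have no zeros. For $\mathcal J$ this is the theorem of Wasow \cite{Wa} and Romanov \cite{Ro}, see also \cite{CLWZ}. As $\xi\to\infty$ in this sector, the classical expansions \cite[Sections 9.7, 9.10]{DLMF} give
\begin{equation}\label{airy}
\frac{\Ai'(\xi)}{\Ai(\xi)}=-\xi^{1/2}+O(|\xi|^{-1})\,,\qquad\frac{\Ai'(\xi)}{\mathcal J(\xi)}=-\xi-\xi^{-1/2}+O(|\xi|^{-2})\,.
\end{equation}
For $0\le\arg z\le5\pi/6$ define
$$
H(z)\doteq e^{-i\pi/6}\,\frac{\Ai'(\xi)}{\mathcal J(\xi)}\,,\qquad\xi=e^{-5\pi i/6}z\,.
$$
This function is holomorphic and has no zeros, and $H(z)=z-e^{i\pi/4}z^{-1/2}+O(|z|^{-2})$ at infinity. On the ray $\arg z=5\pi/6$ we have $\xi\ge0$, so $\arg H=5\pi/6$ there. Hence the continuous branch of $\arg H$ satisfies $\arg H-\arg z\to0$ at infinity. Along the positive real axis, $\arg H$ therefore starts from $5\pi/6$ and tends to $0$ through negative values.

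It follows that the zeros of $(t,z)\mapsto t-H(z)$ form a compact subset of $(0,\infty)^2$. Consider a rectangle $[t_1,t_2]\times[z_1,z_2]$, with $z_1$ small and $z_2$ large, and then $t_1$ small and $t_2$ large. We follow the argument of $t-H(z)$ along its boundary, starting from $(t_2,z_1)$.
\begin{itemize}
\item On $z=z_1$ the function stays in the lower half-plane, and its argument goes from about $0$ to about $-\pi/6$.
\item On $t=t_1$ the argument goes from about $-\pi/6$ to slightly less than $-\pi$.
\item On $z=z_2$ the function stays in the upper half-plane, and its argument goes on to about $-2\pi$.
\item On $t=t_2$ the argument hardly changes.
\end{itemize}
So the winding number is $\pm1$. The map $(K,\Lambda)\mapsto(IK^{7/3},\Lambda K^{1/3})$ is a diffeomorphism of the open quadrant. We can thus fix a rectangle $[K_1,K_2]\times[\Lambda_1,\Lambda_2]\subset(0,\infty)^2$ whose interior contains all the zeros of
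$$
M(K,\Lambda)\doteq IK^{7/3}-H(\Lambda K^{1/3})\,,
$$
and $M$ has winding number $\pm1$ along its boundary.

\subsection*{The wall layer}

We now consider sequences, written without indices, such that
\begin{equation}\label{regime}
R\to\infty\,,\qquad\Lambda\in[\Lambda_1,\Lambda_2]\,,\qquad\delta\to0\,,\qquad k\delta\le1\,.
\end{equation}
We pass to subsequences freely. The last condition means $k\le R^{1/2}$. So $\delta\ge R^{-1/2}$, and
\begin{equation}\label{small}
c\,\delta^{-1/2}\le\Lambda_2R^{-1/28}\to0\,.
\end{equation}
All norms are taken on $(0,1)$, and $\|\cdot\|$ is the $L^2$ norm. Equation \eqref{OSc} can be written as
$$
\A\theta=-\vp\,,\qquad\A\doteq P-c+i\delta^3(\partial_y^2-k^2)\,.
$$
Let $\A^{-1}$ be the inverse of $\A$ under the conditions $v(0)=0$ and either $v(1)=0$ or $v'(1)=0$. Let $y_c=O(c)$ be the zero of $P-c$ in $(0,1)$. Then $|P-c|\ge|y-y_c|/4$ on $[0,1]$. The following bounds are of the type used in \cite{CLWZ}.

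\begin{lemma}\label{resolvent}
The operator $\A^{-1}$ is well defined, and
$$
\|\A^{-1}g\|_{L^1}\le C\delta^{-1/2}\|g\|\,,\qquad\big\|\A^{-1}\big((P-c)g\big)\big\|\le C\|g\|\,.
$$
If $k$ is bounded, then $\A^{-1}((P-c)g)\to g$ in $L^2$ for each fixed $g\in L^2$.
\end{lemma}

\begin{proof}
Let $v$ satisfy the boundary conditions and $\|\A v\|\le1$. Put $N_1\doteq\|(P-c)v\|$, $N_2\doteq\delta\|v\|$ and $N_3\doteq\delta^2\|v'\|$. The imaginary part of $\int\overline v\,\A v$ gives $N_3^2\le N_2$. The real part of $\int(P-c)\overline v\,\A v$ gives $N_1^2\le N_1+N_2N_3$.

Integrating the derivative of $(y-y_c)^2|v|^2$, and using $\|v\|\le\|v'\|$, we get $|v(1)|^2\le CN_1\|v'\|$. Integrating the derivative of $(y-y_c)|v|^2$ then gives $N_2^2\le CN_1N_3$. These three inequalities imply $N_1+N_2+N_3\le C$. In particular $\A$ is injective, hence invertible.

The first bound follows from the Cauchy--Schwarz inequality with the weight $|y-y_c|+\delta$. The second is the transpose of the bound on $N_1$, since $\A$ is symmetric for the bilinear pairing. For $g\in\mathcal C_c^\infty(0,1)$ and bounded $k$ we have $\A g=(P-c)g+O(\delta^3)$, so the last claim follows by density.
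\end{proof}

Put $\ell\doteq\delta/(1+\sqrt z)$, $\hat z\doteq z+ik^2\delta^2$ and
$$
E(y)\doteq\frac{\Ai\big(e^{i\pi/6}(y/\delta-\hat z)\big)}{\Ai\big(-e^{i\pi/6}\hat z\big)}\qquad(y\ge0)\,.
$$
The arguments of $\Ai$ here lie in the sector $-5\pi/6\le\arg\xi\le\pi/6$. By Airy's equation and the definition of $H$,
\begin{equation}\label{E}
(y-c)E+i\delta^3(E''-k^2E)=0\,,\qquad i\delta^3E'(0)=-\delta H(\hat z)\int_0^\infty E\,dy\,.
\end{equation}
With $s=y/\delta$, formula \eqref{airy} gives
$$
\delta\,\frac{E'}E=-\big(i(s-z)+k^2\delta^2\big)^{1/2}+O\Big(\frac1{1+|s-z|}\Big)\,.
$$
The real part of the square root is at least $|s-z|^{1/2}/\sqrt2$, and $\int_0^s|t-z|^{1/2}dt\ge s(\sqrt z+\sqrt s)/C$. Therefore
\begin{equation}\label{Edecay}
|E(y)|+\ell|E'(y)|\le Ce^{-y/(C\ell)}\,.
\end{equation}

Along a subsequence, $E(\ell\,\cdot)$ converges in $L^1(0,\infty)$ to a function whose integral $\mu$ is not zero, and $k\ell\to0$. Indeed, there are two cases.
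\begin{itemize}
\item If $z\to\infty$, the limit is $\exp(-e^{-i\pi/4}t)$, and $k\ell\le1/\sqrt z$.
\item If $z$ is bounded, then so is $K$, hence $k\to0$. The limit is an Airy profile, and $\mu\ne0$ because $\mathcal J$ has no zeros in the sector.
\end{itemize}

Let $\chi$ be a fixed cut-off equal to $1$ on $[0,\frac12]$ and to $0$ near $y=1$, and put $r\doteq\A(\chi E)$. By \eqref{E} and \eqref{Edecay}, $r$ equals $-\frac12y^2\chi E$ up to exponentially small terms. So $\|r\|_\infty\le C\ell^2$ and $\|r\|\le C\ell^{5/2}$. The function $B\doteq\chi E-\A^{-1}r$ satisfies $\A B=0$, $B(0)=1$ and the chosen condition at $y=1$. By Lemma \ref{resolvent},
\begin{equation}\label{B}
\|B-\chi E\|_{L^1}\le C\ell^2\,.
\end{equation}
Thus $B/\ell$ is bounded in $L^1$ and concentrates at $y=0$, with mass tending to $\mu\neq0$.

\subsection*{Compactness}

\begin{lemma}\label{compact}
Assume \eqref{regime}. Let $\vp$ solve the differential equation \eqref{OSc} on $(0,1)$, with $\vp(0)=\vp'(0)=0$ and $\|\theta\|_{L^1}=1$. Suppose that one of the following holds along the sequence:
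$$
{\rm(e)}\ \ \vp'(1)=\theta'(1)=0\,;\qquad{\rm(o)}\ \ \vp(1)=\theta(1)=0\,;\qquad{\rm(a)}\ \ \theta'(1)=0\text{ and }k\to0\,.
$$
Then {\rm(o)} is impossible. In the other two cases, along a subsequence, $k\to0$ and $\vp\to\alpha P$ uniformly for some $\alpha\ne0$, and
\begin{equation}\label{dispersion}
\Big(\frac12-c\Big)\frac{\vp'(1)}{\alpha\delta}=(I+o(1))K^{7/3}-(1+o(1))H(\hat z)+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $g\doteq(\vp-\vp(y_c))/(P-c)$. Taking for $\A^{-1}$ the condition that $\theta$ satisfies at $y=1$, we have
\begin{equation}\label{split}
\theta=\theta(0)B-\A^{-1}\big((P-c)g\big)-\vp(y_c)\,\A^{-1}1\,.
\end{equation}
In all cases $\|\vp'\|_\infty\le C$. For bounded $k$ this follows from $\vp''-k^2\vp=\theta$ and the zero Cauchy data. For $k\ge1$, in cases (e) and (o), it follows from the bound $Ce^{-k|y-t|}$ on the $y$-derivative of the Green function. The latter also gives $\|\vp'\|\le Ck^{-1/2}$. Hence $|\vp(y_c)|\le Cc$. By Lemma \ref{resolvent} and \eqref{small}, the last term in \eqref{split} tends to $0$ in $L^1$.

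Suppose first that $k\to\infty$. By Hardy's inequality $\|g\|\le C\|\vp'\|\to0$, so $\theta-\theta(0)B\to0$ in $L^1$. The boundary conditions on $\vp$ imply $\int_0^1\theta w=0$, where
$$
w=\frac{\cosh k(1-y)}{\cosh k}\quad\text{in case (e)}\,,\qquad w=\frac{\sinh k(1-y)}{\sinh k}\quad\text{in case (o)}\,.
$$
Since $0\le w\le1$ and $k\ell\to0$, \eqref{B} gives $\int_0^1Bw=\ell(\mu+o(1))$. Hence $\ell\theta(0)\to0$ and $\|\theta\|_{L^1}\to0$, a contradiction.

We may thus assume $k\to k_\infty<\infty$ and $\vp\to\vp_\infty$ uniformly, where $\vp_\infty$ is Lipschitz and $\vp_\infty(0)=0$. The functions $g$ are uniformly bounded and converge in $L^2$ to $\sigma\doteq\vp_\infty/P$. By \eqref{split} and Lemma \ref{resolvent},
$$
\theta-\theta(0)B\to-\sigma\quad\text{in }L^1\,.
$$
So $\ell\theta(0)$ is bounded, and we may assume $\theta(0)\int_0^\infty E\to\alpha$. For every $y\in(0,1]$,
$$
\vp'(y)=\int_0^y(\theta+k^2\vp)\ \longrightarrow\ \alpha+\int_0^y\big(k_\infty^2\vp_\infty-\sigma\big)=\vp_\infty'(y)\,.
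$$
We have $\vp_\infty\not\equiv0$, because otherwise $\alpha=0$ and again $\|\theta\|_{L^1}\to0$.

The last identity gives $(P^2\sigma')'=k_\infty^2P^2\sigma$. Also $\sigma$ is bounded, and $P^2\sigma'=P\vp_\infty'-P'\vp_\infty\to0$ as $y\to0$. In cases (e) and (o) we have $\sigma'(1)=0$ and $\sigma(1)=0$, respectively. In both,
$$
\int_0^1P^2\big(|\sigma'|^2+k_\infty^2|\sigma|^2\big)=0\,.
$$
So $k_\infty=0$ and $\sigma$ is a non-zero constant, which excludes (o). In case (a) we get $P^2\sigma'=0$ directly. Hence $\vp_\infty=\alpha P$ with $\alpha\ne0$.

It remains to prove \eqref{dispersion}. Integrate $\A\theta=-\vp$ over $(0,1)$, using $\theta'(1)=P'(1)=0$ and $P''=-1$:
$$
\Big(\frac12-c\Big)\vp'(1)=k^2\int_0^1(P-c)\vp+i\delta^3\theta'(0)+i\delta^3k^2\int_0^1\theta\,.
$$
Next, integrate the same equation against $\chi E$. Using $|\vp|\le Cy$, \eqref{E} and \eqref{Edecay}, we get
$$
i\delta^3\theta'(0)=i\delta^3\theta(0)E'(0)+\int_0^1(\vp\chi E+\theta r)=-\delta H(\hat z)(\alpha+o(1))+O(\ell^2)\,.
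$$
Combining the two formulas and dividing by $\alpha\delta$ gives \eqref{dispersion}.
\end{proof}

\subsection*{Proof of Proposition \ref{cross}}

(i) For $k=0$ the equation is $\vp''''=0$, so $D(0,c)\ne0$. Suppose that $D(k,c)=0$ along a sequence with $R\to\infty$, $k>0$ and $\Lambda\in[\Lambda_1,\Lambda_2]$.

Assume first that $kR$ converges to a finite limit $\beta$. Then $k\to0$ and $c\to0$. By continuous dependence, \eqref{OS} on $(0,2)$, with $U=P$ and $k=0$, has a non-zero solution. After scaling the interval, this contradicts Lemma \ref{nondeg}. Hence $\delta\to0$. Moreover, \eqref{energy} gives $k^3\le kR$, that is, $k\delta\le1$. So \eqref{regime} holds.

By Lemma \ref{compact} the mode is even, $k\to0$, and the right-hand side of \eqref{dispersion} vanishes. Since $|H(\hat z)|\le C(1+K^{1/3})$, the sequence $K$ is bounded. Since $H(0)\ne0$, it stays away from $0$. So a subsequence of $(K,\Lambda)$ converges to a zero of $M$. All such zeros are interior to the rectangle, which proves (i) for large $R$.

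(ii) On the closed rectangle $[K_1,K_2]\times[\Lambda_1,\Lambda_2]$, every sequence with $R\to\infty$ satisfies \eqref{regime} and $k\to0$. Consider the solution
$$
\vp\doteq\theta_2'(1)\vp_1-\theta_1'(1)\vp_2\,,
$$
for which $\theta'(1)=0$ and $\vp'(1)=D_e$, and put $D_a\doteq\vp(1)$.

For large $R$, neither $D_o$ nor $D_a$ vanishes on the rectangle. For $D_o$ this is case (o) of Lemma \ref{compact}. A zero of $D_a$ would give a non-trivial solution with $\theta'(1)=0$ and $\vp(1)=0$. This is excluded by case (a), since $\alpha P(1)=\alpha/2\ne0$.

Now apply case (a) to $\vp/\|\theta\|_{L^1}$, whose value at $y=1$ tends to $\alpha/2$. By \eqref{dispersion},
$$
\frac{D_e}{\delta D_a}=\frac{\vp'(1)}{\delta\,\vp(1)}\longrightarrow4M(K,\Lambda)\qquad\text{uniformly on the rectangle, as }R\to\infty\,.
$$
The function $\delta D_aD_o$ has no zeros in the rectangle, so its winding number along the boundary is zero. Hence $D=D_eD_o$ has the same winding number as $M$, namely $\pm1$.\hfill$\qed$

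\end{document}
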